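# On the limits of measuring network bipartivity

Claude

*Autonomous unpublished manuscript*

## Abstract

The bipartivity $b_1$ of a network is the largest fraction of edges that a two-coloring leaves unfrustrated. As a tractable substitute, Holme, Liljeros, Edling and Kim proposed a measure $b_2$ based on odd circuits, and argued that it follows $b_1$ and is asymptotically at least $1/2$. Later work has mostly used eigenvalues instead. We determine the limits of both approaches. The minimum of $b_2$ over $N$-vertex graphs is $N^{-1+o(1)}$, and this order is reached by graphs with $b_1\to1$. We also find the exact exponent for each circuit length, and show that the pairs $(b_1,b_2)$ are dense in $[1/2,1]\times[0,1]$. Eigenvalues do no better: for every $d\ge4$ there are connected cospectral $d$-regular graphs, one with $b_1\to1$ and the other with $b_1\le 1/2+4/\sqrt d+o(1)$. The order $1/\sqrt d$ is optimal. Finally, on the random test network of Holme *et al.* with fixed average degree, $b_1$ is asymptotically monotone in the heterophilous preference, while $b_2$ tends to 1 whatever the preference.

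## I. Introduction

Many networks join agents of two kinds, such as buyers and sellers, with only occasional contacts inside each kind. When the kinds are not recorded, the strength of this tendency has to be read from the graph. Holme, Liljeros, Edling and Kim [1] called it *bipartivity* and gave two measures. The first, $b_1$, is fixed by the ground state of the antiferromagnetic Ising model and is NP-hard to compute. The second, $b_2$, comes from greedily marking edges until all short odd circuits are hit. Their simulations showed the two measures rising together. They conjectured that complete graphs minimize $b_2$, and concluded that it lies in $[1/2,1]$ for large networks.

Can a count of circuits, or of closed walks, stand in for the ground state? The question applies to much of the later literature too. Estrada and Rodríguez-Velázquez [2] compared even and odd closed walks, which amounts to evaluating a function of the adjacency spectrum, and other spectral measures followed [3,4]. Some weaknesses are known. Aleidan and Knight [5] showed that different spectral measures can disagree strongly. Trevisan [6] showed that the smallest normalized eigenvalue detects a nearly bipartite *part* of a graph. These findings concern particular statistics, and leave open whether a better use of the whole spectrum would recover $b_1$.

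We show that it would not. In the worst case, neither $b_2$ nor the spectrum gives a better estimate of $b_1$ than the constant $3/4$. We also disprove the conjecture of Ref. [1] and replace the bound $1/2$ by power laws with sharp exponents.

Several ingredients are borrowed. Our lower bound on $b_2$ is a form of the Caro–Tuza bound for independent sets in hypergraphs [7]. The new part is that the circuits of a graph attain its exponent, under every tie-breaking rule. Our hub networks realize, by triangles, the harmonic loss of greedy covering found by Johnson and Lovász [8]. The cospectral pairs use the splitting of the spectrum of a double cover [9] and the near symmetry of the spectra of Cayley sum graphs [10]. Signed graphs with nontrivially symmetric spectra are known [11], as are regular cospectral graphs that differ in other properties [12]. We know of no earlier cospectral pairs whose maximum cuts differ by a factor approaching two.

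## II. The measures

Graphs are simple and undirected, with $N$ vertices and $M\ge1$ edges. Circuits have no repeated vertices. We write "whp" for "with probability tending to one."

### A. The measure $b_1$

Give each vertex a spin $\sigma_v=\pm1$, and call an edge frustrated if its ends have equal spins. With $M_{\rm fr}$ the least possible number of frustrated edges,

$$b_1=1-M_{\rm fr}/M .$$

Thus $Mb_1$ is the maximum cut, and $1/2\le b_1\le1$. The cut defined by $\sigma$ has $M/2-\sigma^TA\sigma/4$ edges, where $A$ is the adjacency matrix. A $d$-regular graph with smallest eigenvalue $\lambda_{\min}$ therefore has

$$b_1\le\frac12-\frac{\lambda_{\min}}{2d}. \tag{1}$$

### B. The measure $b_2$

#### 1. Definition

We follow Ref. [1]. Let $C_n$ be the set of odd circuits of length at most $n$, and $\Sigma(C_n)$ their total length. The cut-off $\hat n$ is the least $n$ with $\Sigma(C_n)\ge3M$. If there is none, all odd circuits are used.

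Call a circuit of $C_{\hat n}$ *live* if it has no marked edge. The *load* $\nu(e)$ is the number of live circuits through $e$. A *run* starts with no marks and repeatedly marks an edge of highest load, until no circuit is live. If it marks $m'$ edges, then

$$b_2=1-m'/M .$$

Every statement below holds for every run, so ties may be broken in any way.

#### 2. Limit properties

An edge is marked only when it lies on a circuit of unmarked edges. The unmarked edges thus keep each component connected. A component with $N_i$ vertices retains at least $N_i-1$ of its at most $N_i(N_i-1)/2$ edges, so

$$b_2\ge 2/N. \tag{2}$$

Suppose now that all circuits in $C_{\hat n}$ have the same length $\ell$, and let $\nu_0\ge1$ be the highest initial load. Then

$$b_2\ge\Big(1-\frac1\ell\Big)\nu_0^{-1/(\ell-1)}\ge\Big(1-\frac1\ell\Big)N^{-(\ell-2)/(\ell-1)}. \tag{3}$$

To see this, let $M_k$ be the number of unmarked edges at the first moment when all loads are at most $k$. Put $S_k=M_0+\dots+M_k$. Loads never increase, so exactly $M_j-M_{j-1}$ edges have load $j$ when they are marked. The number of live circuits at the moment defining $M_k$ is therefore

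$$\sum_{j=1}^k j(M_j-M_{j-1})=kM_k-S_{k-1}.$$

This number is also at most $kM_k/\ell$. With $\gamma=\ell/(\ell-1)$ we get $M_k\le\gamma S_{k-1}/k$, and hence

$$S_k\le(1+\gamma/k)S_{k-1}\le(1+1/k)^\gamma S_{k-1}.$$

It follows that $S_{k-1}\le k^\gamma M_0$ and $M_k\le\gamma k^{1/(\ell-1)}M_0$. Since $M_{\nu_0}=M$, $M_0=b_2M$ and $\nu_0\le N^{\ell-2}$, Eq. (3) follows.

### C. Spectral measures

By a spectral measure we mean any function of the eigenvalues of the adjacency matrix and of the ordinary, signless and normalized Laplacians. Examples are $\operatorname{tr}\cosh A/\operatorname{tr}e^A$ [2] and $\operatorname{tr}e^{-A}/\operatorname{tr}e^{A}$ [3]. Every function of the closed-walk counts $\operatorname{tr}A^k$ is included. Two regular graphs with the same adjacency spectrum agree in all spectral measures.

## III. The networks

### A. A test network with tunable bipartivity

We use Model 1 of Ref. [1], in the version with independent edges. Half of the vertices have type $\tau_v=1$ and half have $\tau_v=-1$. The pair $u,v$ is joined with probability

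$$p_{uv}=\frac dN(1-r\tau_u\tau_v).$$

Here $d$, with $1<d\le N/2$, is asymptotically the average degree, and $r\in[0,1]$ is the heterophilous preference.

### B. Layered networks

These networks have $\ell$ layers arranged in a ring, and their edges are sorted into levels. They are designed so that a run must erase the levels one at a time, although erasing the edges between two adjacent layers would suffice.

Fix an odd $\ell\ge3$, on which implied constants may depend. For large $N$ put

$$J=\lceil8\ln\ln N\rceil,\qquad\theta=3^{-J-1},\qquad\eta=\sqrt{\theta/(6\ell)} .$$

Since $8\ln(2/\sqrt3)>1$, we have $\eta2^J>\ln N$ for large $N$.

#### 1. The template

A *template* is a finite abelian group $\Gamma$ with nonempty sets $D_{i,c}\subseteq\Gamma$, one for each layer $i\in\mathbb Z_\ell$ and level $0\le c<2^J$. For a vector of levels $\mathbf c=(c_i)$, let

$$S(\mathbf c)=\Big\{(a_i)\in\prod_iD_{i,c_i}:\ \sum_ia_i=0\Big\}.$$

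The template is *uniform* if, for all $\mathbf c$ and $i$, each element of $D_{i,c_i}$ is the $i$th coordinate of equally many members of $S(\mathbf c)$. A direct product of uniform templates is uniform, and the sizes $|D_{i,c}|$ and $|S(\mathbf c)|$ multiply.

For each ordered triple $(i,i',i'')$ of distinct layers we take the following factors. In all other layers their sets are $\{0\}$.

*A separating factor.* Choose a prime $q$ with $2^J\le q\le2^{J+1}$. In the group $\mathbb F_q^2$, set

$$D_{i,c}=D_{i',c}=\{(y,cy):y\ne0\},\qquad D_{i'',c}=\{(0,z):z\ne0\}.$$

The zero-sum equations are $y'=-y$ and $z=y(c_{i'}-c_i)$. There is no solution if $c_i=c_{i'}$. Otherwise there are $q-1$ solutions, and each of $y,y',z$ takes every nonzero value once. The factor is thus uniform.

*A factor for each binary digit $0\le t<J$.* Let $Q=3^{J-t}$ and use the group $\mathbb Z_{Q+2}$. The sets $D_{i',c}$ and $D_{i'',c}$ consist of all nonzero elements. So does $D_{i,c}$ if digit $t$ of $c$ is 0. If that digit is 1, then $D_{i,c}=\{0\}$. In the first case every allowed value of each of the three coordinates occurs in $Q$ solutions. In the second case the solutions are the $Q+1$ triples $(0,y,-y)$. This factor is uniform too, and $|S(\mathbf c)|/|D_{i,c_i}|$ equals $Q$ or $Q+1$ respectively.

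Our template is the product of all these factors, so $\ln|\Gamma|=O(J^2)$. For fixed $i$ the sets $D_{i,c}$ are disjoint, because of the separating factors. By symmetry, $\alpha_c=|D_{i,c}|$ does not depend on $i$. Multiplying the counts gives

$$|S(\mathbf c)|=\begin{cases}K\prod_i\alpha_{c_i}w_{c_i}&\text{if the }c_i\text{ are distinct},\\0&\text{otherwise.}\end{cases} \tag{4}$$

Here $K>0$ is independent of $\mathbf c$, and

$$w_c=\prod_{t:\ \text{digit }t\text{ of }c\text{ is }1}(1+3^{t-J})^{\kappa},\qquad\kappa=(\ell-1)(\ell-2).$$

These weights satisfy

$$1\le w_c\le e^{\kappa/2},\qquad w_{c+1}\ge e^\theta w_c. \tag{5}$$

The first bound uses $\sum_t3^{t-J}<1/2$. For the second, passing from $c$ to $c+1$ switches one digit $t$ on and all lower digits off. With $y=3^{t-J}\le1/3$, the logarithm of the weight gains at least $\kappa[\ln(1+y)-y/2]\ge y/3\ge\theta$.

#### 2. The network

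Put

$$s=\Big\lfloor\frac N{\ell|\Gamma|}\Big\rfloor,\quad\Lambda=e^{(\ln\ln N)^2},\quad\rho=\Lambda s^{-(\ell-2)/(\ell-1)},\quad U=e^{\kappa/2}|\Gamma| .$$

Then

$$\rho U=N^{-(\ell-2)/(\ell-1)}e^{O((\ln\ln N)^2)}. \tag{6}$$

The top level is $L=\lfloor\eta^{-1}\ln(1/(\rho U))\rfloor$, and $1/\eta\le L<2^J$ for large $N$. For $0\le c\le L$ let

$$p_c=\frac{\rho Ue^{\eta c}}{\alpha_cw_c}\in[\rho,1].$$

Take a *cell* of $s$ vertices for each pair $(i,x)\in\mathbb Z_\ell\times\Gamma$. For each $c\le L$ and $a\in D_{i,c}$, join every vertex of cell $(i,x)$ to every vertex of cell $(i+1,x+a)$ independently with probability $p_c$. Such an edge has level $c$.

An odd circuit must wind around the ring of layers. It therefore has length at least $\ell$, and at length $\ell$ it visits each layer once. By Eq. (4), *the edges of a circuit of length $\ell$ have distinct levels*.

### C. Hub networks

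Let $k\ge2$ and let $I$ be a set of $k!$ elements. For each $j=2,\dots,k$, partition $I$ into blocks of size $j$. Take the hypercube with one coordinate for each block of each partition.

For every $i\in I$, divide the hypercube into the subcubes in which precisely the coordinates of blocks containing $i$ vary. For each of these subcubes add a *hub* of type $i$, adjacent to all its vertices. Call the resulting graph $F_k$.

### D. Mirror networks

Let $d\ge4$, let $B$ be a connected $d$-regular graph on $m$ vertices, and let $n\ge d$ be odd. Give each edge $uv$ of $B$ a label $s_{uv}\in\mathbb Z_n$. Define a $d$-regular graph $\tilde B$ on $V(B)\times\mathbb Z_n$ by joining

$$(u,x)\quad\text{to}\quad(v,s_{uv}-x)$$

for every edge $uv$ and every $x$. Delete from $B$ one edge that lies on a circuit, obtaining a connected graph $Y$. Delete its $n$ copies from $\tilde B$, obtaining $X$.

Two graphs $G$ and $G'$ are built on two copies $(v,+)$, $(v,-)$ of the vertices of $X\sqcup Y$. An edge $uv$ can be doubled *in parallel*, joining $(u,\pm)$ to $(v,\pm)$, or *crosswise*, joining $(u,\pm)$ to $(v,\mp)$.

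- In $G$, the edges of $X$ are doubled crosswise and those of $Y$ in parallel.
- In $G'$, the edges of $X$ are doubled in parallel and those of $Y$ crosswise.

Both graphs are then completed in the same way. For each of the $2n+2$ vertices $v$ of degree $d-1$ in $X\sqcup Y$, add a vertex $z_v$ adjacent to $(v,+)$ and $(v,-)$. On the new vertices place a fixed connected $(d-2)$-regular circulant graph.

Both graphs are $d$-regular. They are also connected, since lifting a walk in $Y$ leads from any doubled vertex to a neighbor of some $z_v$.

## IV. Results

### A. The range of $b_2$

**Theorem 1.** *Fix an odd $\ell\ge3$. Among $N$-vertex graphs whose shortest odd circuit has length $\ell=\hat n$, the minimum of $b_2$ is*

$$N^{-(\ell-2)/(\ell-1)}\,e^{O((\ln\ln N)^2)} .$$

*This order is reached by connected graphs with $b_1\ge1-1/\ell$. Among all $N$-vertex graphs the minimum is $N^{-1+o(1)}$, and this order is reached by connected graphs with $b_1\to1$.*

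*Proof.* The lower bounds are Eqs. (2) and (3). For the upper bound take a layered network, and let $G_k$ consist of its edges of level at most $k$. Appendix A shows that whp the following holds for all integers $k$ with $1/\eta\le k\le L$:

(∗) In $G_k$, every edge lies on at least six circuits of length $\ell$, and each edge of level $k$ lies on more of them than any edge of lower level.

Let $H=\ell|\Gamma|s^2\rho U$. Since $s\rho\ge\Lambda$, we have $H\ge N$ for large $N$. Level $c$ has $He^{\eta c}/w_c$ edges in expectation. By Chernoff's bound, whp all levels have within a factor of two of their expected size. Fix an outcome with this property and (∗).

Add isolated vertices to reach $N$ vertices, and then fewer than $N$ bridges to make the graph connected. This creates no circuit and less than doubles $M$. Since $\Sigma(C_\ell)$ is the sum over edges of the number of $\ell$-circuits through them, (∗) gives $\hat n=\ell$. Deleting the edges between any two adjacent layers, other than the added bridges, leaves a bipartite graph. Hence $b_1\ge1-1/\ell$.

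Suppose a run has marked exactly the levels above $k$, where $k\ge1/\eta$. By (∗) it next marks an edge of level $k$. No live circuit has two edges of that level, so the loads of the other level-$k$ edges are unchanged. No load increases. The run therefore marks all of level $k$ before anything else. By induction from $k=L$, it marks all levels $k\ge1/\eta$.

At most $O(H/\eta)$ edges remain unmarked, while level $L$ alone has at least $He^{\eta L-\kappa/2}/2$ edges. Thus

$$b_2=O(e^{-\eta L}/\eta)=O(\rho U/\eta).$$

As $1/\eta$ is at most a power of $\ln N$, Eq. (6) gives the claim for fixed $\ell$. Letting $\ell$ grow sufficiently slowly with $N$ gives the last assertion. ∎

In particular, the minimum over graphs with $\hat n=3$ is $N^{-1/2+o(1)}$. Complete graphs with $N\ge5$ belong to this class. So for large $N$ they do not minimize $b_2$, and both the conjecture and the asymptotic lower bound of Ref. [1] fail.

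### B. The relation between $b_1$ and $b_2$

The measure $b_2$ might still follow $b_1$ on a different scale. It does not, even when only triangles are counted.

**Theorem 2.** *For every $(x,y)\in[1/2,1]\times[0,1]$ there is a sequence of connected graphs with $\hat n=3$ and $(b_1,b_2)\to(x,y)$.*

*Proof.* Let $b_\triangle(F)$ be the unmarked fraction when the marking is run on the triangles of $F$. For all graphs used here, except the clique added at the end, it is the same for every run. We approach the four corners of the rectangle with $(b_1,b_\triangle)$, and then mix them.

A single edge gives $(1,1)$.

For $(1,0)$ consider $F_k$. Each triangle consists of one cube edge and two hub edges. A cube edge whose coordinate is a block of size $j$ lies on $j$ triangles, one for each element of the block. A hub edge lies on one triangle for each block size $2,\dots,k$.

Suppose no hub edge is marked, and let $j$ be the largest block size among the unmarked cube edges. Those of size $j$ have load $j$, while hub edges have load at most $j-1$. Every run therefore marks all cube edges and no hub edge.

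Per cube vertex there are $k!$ hub edges and $k!\,h_k/2$ cube edges, where $h_k=\sum_{j=2}^k1/j$. Hence $b_\triangle(F_k)=2/(2+h_k)\to0$. The cube is bipartite, so $b_1(F_k)\ge1-b_\triangle(F_k)\to1$.

Next we lower $b_1$ to nearly $1/2$ without changing $b_\triangle$. Fix $F$ and $\epsilon>0$. Place $T=\lceil\epsilon^{-2}\rceil n$ copies of $F$ on $n$ points, mapping all their vertices independently and uniformly. Under a fixed two-coloring of the points, each edge is cut with probability at most $1/2$. By Hoeffding's inequality applied to the copies, the probability that some coloring cuts more than a fraction $1/2+\epsilon$ of the edges is at most $2^ne^{-2\epsilon^2T}\to0$.

As $n\to\infty$, each of the following defects has bounded expected number:

- a copy that is not mapped injectively;
- two copies sharing two points;
- three copies meeting pairwise in three distinct points.

Whp we can remove all defects by discarding $o(n)$ copies. What remains is a simple graph made of edge-disjoint copies of $F$, with every triangle inside one copy. It has the same $b_\triangle$ as $F$, and $b_1\le1/2+\epsilon+o(1)$. Taking $F$ to be an edge or $F_k$ gives the corners $(1/2,1)$ and $(1/2,0)$.

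In a disjoint union, both quantities are averages weighted by the numbers of edges. We can thus approach $(x,y)$ with $M\to\infty$. Add a clique on $\lceil3M^{1/3}\rceil$ vertices. It has $o(M)$ edges and forces $\hat n=3$, so that $b_2=b_\triangle$. Finally, merge one vertex from each component into a single vertex. This changes neither the circuits nor the maximum cut. ∎

### C. Spectral measures

**Theorem 3.** *For every $d\ge4$ and $\epsilon>0$ there are arbitrarily large connected $d$-regular graphs $G,G'$ with the same spectrum and*

$$b_1(G)\ge1-\epsilon,\qquad b_1(G')\le\frac12+\frac4{\sqrt d}+\epsilon .$$

*Conversely, every cospectral $d$-regular pair with $b_1(G)\ge1-\epsilon$ satisfies*

$$b_1(G')\ge(1-\epsilon d)\Big(\frac12+\frac1{4\sqrt{2d}}\Big).$$

*Proof.* We first show that the mirror networks are cospectral for any labels. Following a closed walk of $Y$ in $X$ applies a sequence of reflections $x\mapsto s_{uv}-x$ to the second coordinate. A composition of an odd number of reflections has the form $x\mapsto s-x$. Since $n$ is odd, it has exactly one fixed point. Each odd closed walk of $Y$ thus has exactly one closed lift, and

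$$\operatorname{tr}A_X^k=\operatorname{tr}A_Y^k\qquad(k\text{ odd}). \tag{7}$$

Exchanging $(v,+)$ with $(v,-)$, and fixing each $z_v$, is an automorphism of both $G$ and $G'$. On functions that are even under this exchange, the two adjacency operators coincide. Odd functions vanish at the $z_v$, and on them the operators are

$$(-A_X)\oplus A_Y\qquad\text{and}\qquad A_X\oplus(-A_Y).$$

Their even powers are equal, and by Eq. (7) their odd powers have trace zero. They therefore have the same spectrum, and so do $G$ and $G'$.

Each graph has $M=d(n+1)(m+1)$ edges, of which $n(md-2)$ come from $X$. For large $n$ and $m$ this is at least $(1-\epsilon)M$. In $G$ all these edges join a $+$ vertex to a $-$ vertex, so $b_1(G)\ge1-\epsilon$.

Appendix B shows that, for fixed $n$ and large even $m$, one can choose $B$ and the labels so that $\lambda_{\min}(\tilde B)\ge-8\sqrt d$. By Eq. (1), any cut then contains at most $(1/2+4/\sqrt d)\,nmd/2$ edges from each of the two copies of $X$ in $G'$. Since $nmd\le M$ and at most $\epsilon M$ other edges remain, the bound on $b_1(G')$ follows.

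For the converse, every triangle of $G$ contains an edge that is frustrated in the ground state. So $G$ has at most $\epsilon dM$ triangles. The same holds for $G'$, because the number of triangles is $\operatorname{tr}A^3/6$. Delete one edge from each triangle of $G'$. Shearer [13] proved that a triangle-free graph with $M'$ edges and degrees $d_v$ has a cut of size at least

$$\frac{M'}2+\frac1{8\sqrt2}\sum_v\sqrt{d_v}.$$

Here $M'\ge(1-\epsilon d)M$ and $\sum_v\sqrt{d_v}\ge2M'/\sqrt d$, which gives the claim. ∎

Letting $d\to\infty$ and $\epsilon\to0$, we see that any spectral estimate of $b_1$ has worst-case additive error at least $1/4$. This is the error of the constant $3/4$. By Theorem 2, the same is true of any estimate computed from $b_2$.

### D. The test network

The graphs above were designed to be difficult. For $b_2$, the failure also occurs on a model originally used to validate it.

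**Theorem 4.** *In the network of Sec. III A with fixed $r$, whp*

$$\frac{1+r}2-o(1)\le b_1\le\frac{1+r}2+\frac4{\sqrt d}+o(1). \tag{8}$$

*Moreover:*

*(a) For fixed $d$ and $r<r'$, whp $b_1(r)\le b_1(r')+o(1)$.*

*(b) For fixed $d>1$ and every $r$, $b_2\to1$ in probability.*

*(c) If $d^2/(N\ln N)\to\infty$ and $1/3<r<1$, then $b_2-b_1\to0$ in probability.*

*Proof.* Whp $M=(1+o(1))dN/2$, and the choice $\sigma=\tau$ gives the lower bound in Eq. (8). The cut of any $\sigma$ has expected size

$$\frac d{4N}\Big[N^2-\Big(\sum_v\sigma_v\Big)^2+r\Big(\sum_v\sigma_v\tau_v\Big)^2\Big]\le\frac{dN(1+r)}4$$

and variance at most $dN/2$. By Bernstein's inequality, it exceeds its mean by $2N\sqrt d$ with probability at most $e^{-12N/7}$. A union bound over $\sigma$ gives the upper bound.

(a) We adapt the edge-addition argument of Bayati, Gamarnik and Tetali [14]. Let $Z$ be the maximum cut. Call two vertices equivalent if they have equal spins in all ground states. Adding a missing edge raises $Z$ by one if its ends are inequivalent, and otherwise leaves $Z$ unchanged. Now

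$$\frac{\partial\,\mathbb EZ}{\partial r}=-\frac dN\sum_{u<v}\tau_u\tau_v\,\mathbb E\,[Z(G+uv)-Z(G-uv)].$$

An edge is present with probability at most $2d/N$. Replacing each bracket by the indicator that $u,v$ are inequivalent in $G$ thus changes the right side by at most $d^2$. Since $\sum_v\tau_v=0$, we obtain

$$\frac{\partial\,\mathbb EZ}{\partial r}\ge\frac d{2N}\,\mathbb E\sum_{\mathcal K}\Big(\sum_{v\in \mathcal K}\tau_v\Big)^2-d^2\ge-d^2,$$

where $\mathcal K$ runs over the equivalence classes. The Efron–Stein inequality gives $\operatorname{Var}Z=O(N)$, and (a) follows.

(b) For $r=1$ the graph is bipartite and $b_2=1$. Let $r<1$, fix $\epsilon>0$, and put $g=\frac12\log_dN$. Appendix C shows that whp $\hat n\le(1+\epsilon)\log_dN$.

The nonnegative matrix $(p_{uv})$, with its diagonal included, has eigenvalues $d$, $-rd$ and 0. The expected number of circuits of length $j$ is therefore at most $d^j$. Whp $|C_{\hat n}|\le N^{1+2\epsilon}$, and at most $N^{2/3}$ circuits are shorter than $g$.

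While $T\ge\epsilon M$ circuits are live, at least half of them have length at least $g$. Some edge then has load at least $gT/(2M)$, so each mark multiplies $T$ by at most $1-g/(2M)$. Once $T<\epsilon M$, fewer than $\epsilon M$ further marks are made. Hence

$$m'\le\epsilon M+1+\frac{2M}g\ln\frac{N^{1+2\epsilon}}{\epsilon M}=\big[\epsilon+8\epsilon\ln d+o(1)\big]M .$$

As $\epsilon$ is arbitrary, $b_2\to1$.

(c) By Chernoff's bound, the following hold whp for all pairs. Two vertices of equal type have $(1+o(1))d^2(1+r)^2/(2N)$ common neighbors of the other type. Two vertices of different types have $(1+o(1))d^2(1-r^2)/N$ common neighbors in total.

Both numbers diverge, so $\hat n=3$. For $r>1/3$ the first is the larger. Every run therefore marks exactly the edges inside the types, and $b_2\to(1+r)/2$. By Eq. (8), $b_1$ has the same limit. ∎

## V. Summary and discussion

We have determined how much two common kinds of bipartivity measure reveal about the ground state. The circuit measure $b_2$ can be as small as $N^{-1+o(1)}$, with the sharp exponent $(\ell-2)/(\ell-1)$ when the counted circuits have length $\ell$. Its limiting value places no restriction on that of $b_1$. Spectral measures can be identical on an almost bipartite network and on one that is about as frustrated as a graph with few triangles can be. This happens already for connected regular networks of bounded degree.

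These results are asymptotic, and do not contradict the simulations of Ref. [1] on small graphs. Theorem 4 shows that $b_2$ is accurate on the test network when triangles are plentiful and the preference is strong. At fixed average degree, however, its dependence on the preference is a finite-size effect. A high $b_2$ in a large sparse network is therefore not in itself evidence of heterophily.

Useful estimates of $b_1$ are still available in polynomial time. Semidefinite programming gives it within a factor $0.878$ [15], and Trevisan's algorithm beats the factor $1/2$ by using eigenvectors recursively [6]. Theorem 3 shows that the eigenvalues of the graph alone cannot do so.

We have not determined whether the factor $e^{O((\ln\ln N)^2)}$ in Theorem 1 can be replaced by a constant. We also leave open the limit of $b_2$ on complete graphs under random tie-breaking.

## Appendix A: Loads in the layered networks

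Here we prove (∗). We use the inequality of Kim and Vu [16]. Let $W$ be a multilinear polynomial of fixed degree $k$, with nonnegative coefficients, in $n$ independent 0–1 variables. Let $\mu=\mathbb EW$, and suppose that every partial derivative of positive order has mean at most $\mu'\le\mu$. Then, for a constant $a_k$ and all $\xi>1$,

$$\mathbb P\big(|W-\mu|>a_k\sqrt{\mu\mu'}\,\xi^k\big)=O(e^{-\xi}n^{k-1}).$$

Fix two vertices in adjacent layers, and one cell in each of the other layers. Let $W$ count the paths that join the two vertices the long way around the ring, through these cells. We need only consider the case where all $\ell-1$ steps have a level $c_j\le L$. Then

$$\mu=s^{\ell-2}\prod_jp_{c_j}\ge\Lambda^{\ell-1}.$$

Prescribing $j$ edges of such a path, with $1\le j<\ell-1$, fixes at least $j$ interior vertices. The corresponding derivative has mean at most $\mu/(s\rho)^j\le\mu/\Lambda$. Derivatives of order $\ell-1$ are at most $1\le\mu/\Lambda$.

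Take $\xi=(\ln N)^2$, and a union bound over the at most $N^\ell$ choices. Whp every such $W$ has relative error $O(\Lambda^{-1/2}(\ln N)^{2\ell})=o(\theta)$. In particular, every $W$ is within a factor $e^{\theta/5}$ of its mean.

Consider an edge of level $c\le k$ between layers $i$ and $i+1$. By uniformity, each vector $\mathbf c$ with $c_i=c$ gives $|S(\mathbf c)|/\alpha_c$ choices of the other cells. Put $x_j=e^{\eta j}$, and write $e_{\ell-1}$ for the elementary symmetric polynomial. By Eq. (4), the number of $\ell$-circuits of $G_k$ through the edge is within a factor $e^{\theta/5}$ of

$$\bar\nu_k(c)=K'\,w_c\;e_{\ell-1}(x_j:0\le j\le k,\ j\ne c),$$

where $K'=(\ell-1)!\,Ks^{\ell-2}(\rho U)^{\ell-1}$. Since $k\ge1/\eta>\ell$, at least one choice of cells exists. Thus $\bar\nu_k(c)\ge\Lambda^{\ell-1}$, which proves the first part of (∗).

Now let $c<k$. Let $P$ and $R$ be the elementary symmetric polynomials of degrees $\ell-1$ and $\ell-2$ in the variables $x_j$ with $j<k$, $j\ne c$. Then

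$$\frac{\bar\nu_k(c)}{\bar\nu_k(k)}=\frac{w_c}{w_k}\,\frac{P+x_kR}{P+x_cR}\le\frac{w_c}{w_k}\Big[1+(x_k-x_c)\frac RP\Big].$$

More than $1/\eta$ of the numbers $x_0,\dots,x_k$ are at least $x_k/e$. Extending each monomial of $R$ by one more variable therefore gives, for large $N$,

$$(\ell-1)P\ge R\Big(\sum_{j\le k}x_j-\ell x_k\Big)\ge Rx_k\Big(\frac1{e\eta}-\ell\Big)\ge\frac{Rx_k}{3\eta}.$$

Also $x_k-x_c\le\eta(k-c)x_k$. With Eq. (5) and $3\ell\eta^2=\theta/2$, we find

$$\frac{\bar\nu_k(c)}{\bar\nu_k(k)}\le e^{-\theta(k-c)}\big[1+3\ell\eta^2(k-c)\big]\le e^{-\theta/2}.$$

This gap exceeds the combined error factor $e^{2\theta/5}$, which proves the second part.

## Appendix B: The smallest eigenvalue of $\tilde B$

Fix $d\ge4$ and $n$, and let $m\to\infty$ through even values. A random $d$-regular graph on $m$ vertices whp has two properties:

- All adjacency eigenvalues but the largest have modulus at most $2\sqrt{d-1}+o(1)$ [17]. In particular the graph is connected.
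- Every ball of radius $\lfloor\frac15\log_{d-1}m\rfloor$ contains at most one circuit [18].

Fix such a graph $B$, and let $A_e$ be the adjacency matrix of the single edge $e$.

Mohanty, O'Donnell and Paredes [19] proved the following for $d$-regular graphs in which every ball of some radius $\gg(\ln\ln m)^2$ has at most one circuit. With independent uniform signs $\varepsilon_e$, whp $\|\sum_e\varepsilon_eA_e\|\le2\sqrt{d-1}+o(1)$. This norm never exceeds $d$, so the same bound holds for its $L^p$ norm, for each fixed $p$.

Choose the labels $s_e$ independently and uniformly. Put $\omega=e^{2\pi i/n}$ and

$$W_t=\sum_e\omega^{ts_e}A_e,\qquad t\in\mathbb Z_n .$$

For independent real variables $\zeta_e$ with mean zero and $|\zeta_e|\le1$, symmetrization and contraction [20] give

$$\mathbb E\Big\|\sum_e\zeta_eA_e\Big\|^p\le2^p\,\mathbb E\Big\|\sum_e\varepsilon_eA_e\Big\|^p\qquad(p\ge1).$$

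For $t\ne0$ this applies to the real and the imaginary part of $W_t$. Hence $(\mathbb E\|W_t\|^p)^{1/p}\le8\sqrt{d-1}+o(1)$, and Markov's inequality gives

$$\mathbb P\Big(\max_{t\ne0}\|W_t\|>8\sqrt d\Big)\le n(1-1/d)^{p/2}+o(1).$$

For a large fixed $p$ and large $m$ this is less than one. So there are labels with $\|W_t\|\le8\sqrt d$ for all $t\ne0$.

Expand a real function on $\tilde B$ as $f(u,x)=n^{-1/2}\sum_tf_t(u)\omega^{tx}$. Then $\|f\|^2=\sum_t\|f_t\|^2$, and

$$f^TA_{\tilde B}f=\sum_{u,v}(A_B)_{uv}\sum_xf(u,x)f(v,s_{uv}-x)=\sum_tf_t^TW_tf_t .$$

The vector $f_0$ is real and $W_0=A_B$, so the term $t=0$ is at least $-2\sqrt d\,\|f_0\|^2$. Each other term has modulus at most $8\sqrt d\,\|f_t\|^2$. Therefore $\lambda_{\min}(\tilde B)\ge-8\sqrt d$.

## Appendix C: The cut-off length in the test network

Fix $d>1$, $r<1$ and $\epsilon>0$. Choose $\delta$ with $0<\delta<d(1-r)$ so small that $d_0=d-\delta>1$ and $\ln d/\ln d_0<1+\epsilon$.

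Write the network as the union of two independent graphs $G_0$ and $G_1$. Their edge probabilities are $(p_{uv}-\delta/N)/(1-\delta/N)$ and $\delta/N$, respectively. Thus $G_0$ is a two-type random graph with a positive kernel, in which both types have limiting mean degree $d_0$.

By results of Bollobás, Janson and Riordan [21], such a graph whp has a component with at least $aN$ vertices, for a constant $a>0$. Moreover, all but $o(N^2)$ pairs in that component are at distance $(1+o(1))\ln N/\ln d_0$. By Chebyshev's inequality, the degrees of $G_0$ also satisfy $\sum_vd_v^2=O(N)$ whp.

For $u$ in this component, let $E_u$ and $O_u$ be the sets of vertices at even and odd distance from $u$. Each vertex of $O_u$ has a neighbor in $E_u$, so

$$|O_u|\le\sum_{v\in E_u}d_v\le\Big(|E_u|\sum_vd_v^2\Big)^{1/2}.$$

Since $|E_u|+|O_u|\ge aN$, it follows that $|E_u|\ge a'N$ for a constant $a'>0$. Hence a positive fraction of all pairs are at an even distance between $g=\frac12\log_dN$ and $(1+\epsilon)\log_dN-1$.

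Whp $G_1$ joins at least $a''N$ of these pairs, for a constant $a''>0$. Each such edge closes an odd circuit with a shortest path of $G_0$. These circuits are distinct, because each has exactly one edge outside $G_0$. Their total length is at least $a''Ng$, which exceeds $3M$ for large $N$. Therefore $\hat n\le(1+\epsilon)\log_dN$ whp.

## References

[1] P. Holme, F. Liljeros, C. R. Edling and B. J. Kim, Phys. Rev. E **68**, 056107 (2003).

[2] E. Estrada and J. A. Rodríguez-Velázquez, Phys. Rev. E **72**, 046105 (2005).

[3] E. Estrada and J. Gómez-Gardeñes, Physica D **323–324**, 57 (2016).

[4] J. Kunegis, Internet Math. **11**, 201 (2015).

[5] A. Aleidan and P. A. Knight, J. Complex Netw. **11**, cnad026 (2023).

[6] L. Trevisan, SIAM J. Comput. **41**, 1769 (2012).

[7] Y. Caro and Z. Tuza, J. Graph Theory **15**, 99 (1991).

[8] D. S. Johnson, J. Comput. Syst. Sci. **9**, 256 (1974); L. Lovász, Discrete Math. **13**, 383 (1975).

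[9] Y. Bilu and N. Linial, Combinatorica **26**, 495 (2006).

[10] M. DeVos, L. Goddyn, B. Mohar and R. Šámal, J. Combin. Theory Ser. B **99**, 358 (2009).

[11] F. Ramezani, *Some non-sign-symmetric signed graphs with symmetric spectrum*, arXiv:1909.06821.

[12] W. H. Haemers, *Cospectral pairs of regular graphs with different connectivity*, arXiv:1904.05936.

[13] J. B. Shearer, Random Struct. Algorithms **3**, 223 (1992).

[14] M. Bayati, D. Gamarnik and P. Tetali, Ann. Probab. **41**, 4080 (2013).

[15] M. X. Goemans and D. P. Williamson, J. ACM **42**, 1115 (1995).

[16] J. H. Kim and V. H. Vu, Combinatorica **20**, 417 (2000).

[17] J. Friedman, Mem. Amer. Math. Soc. **195**, no. 910 (2008).

[18] E. Lubetzky and A. Sly, Duke Math. J. **153**, 475 (2010).

[19] S. Mohanty, R. O'Donnell and P. Paredes, *Explicit near-Ramanujan graphs of every degree*, in Proc. 52nd ACM Symposium on Theory of Computing (2020); arXiv:1909.06988.

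[20] M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, Berlin, 1991), Chaps. 4 and 6.

[21] B. Bollobás, S. Janson and O. Riordan, Random Struct. Algorithms **31**, 3 (2007).
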